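\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SRA}{SRA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Extremal chains and rough self-contracting curves]{Extremal chains and the rectifiability of rough self-contracting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand-Cartagena and Tyson, extending work of Zolotov, proved that bounded rough $\lambda$-self-contracting curves in an $\SRA(\alpha)$ free metric space are rectifiable when $\frac12<\alpha<1$ and $\lambda$ is below a positive threshold. We give a short, self-contained proof. Among all ordered $K$-tuples on the curve with a given last point, we maximize a weighted sum of mutual distances. Every maximizer has small rough angles, so it must repeat a point, and this makes the maximum grow at a definite rate along the curve. The argument uses no Ramsey theory, works for all $0<\alpha<1$, and gives a threshold which is polynomial in $\alpha/K$.
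\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The aim of this paper is to give a simple proof that rough self-contracting curves have finite length in metric spaces which contain no large set with small rough angles.

Self-contracting curves were introduced by Daniilidis, Ley and Sabourau \cite{DLS} to study gradient orbits of convex functions. Bounded curves of this kind are rectifiable in Euclidean spaces \cite{MP}, \cite{DDDL} and in finite-dimensional normed spaces \cite{ST}. Zolotov \cite{Z} found a purely metric reason: an unrectifiable one contains arbitrarily large $\SRA(\alpha)$ subsets for each $\alpha>\frac12$. Many spaces are known to contain no such subsets \cite{LOZ}. The rough version of self-contraction is due to Daniilidis, Deville and Durand-Cartagena \cite{DDD}, who worked in $\R^n$. Durand-Cartagena and Tyson \cite[Theorems 1.3 and 4.6]{DT} extended Zolotov's theorem to these curves, and theirs is the result which we reprove.

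The proofs in \cite{Z} and \cite{DT} have three stages. First, an iterative procedure deletes and appends blocks of points while a weighted sum of distances is tracked through several cases; this produces a set satisfying one of the two missing $\SRA$ inequalities. Second, Ramsey's theorem for triples is applied to the other inequality. Third, a separate estimate, which needs $\alpha>\frac12$, excludes the unwanted color.

We replace all three stages by one maximization. The idea of a geometrically weighted sum of mutual distances, and of pushing a block of points forward to increase it, is Zolotov's. What is new here is to weight each distance by its later endpoint and to pass to a maximizer, for which both inequalities follow from a single comparison. The maximum then serves as a Lyapunov function, much as the mean width does in the Euclidean arguments of \cite{MP} and \cite{DDDL}.

\subsection{Statement of main results}

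A subset $A$ of a metric space $(X,d)$ satisfies the \emph{$\SRA(\alpha)$ condition} if
\[
d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}\qquad\text{for all }x,y,z\in A.
\]
The space $X$ is \emph{$\SRA(\alpha)$ free} if, for some $K$, no $K$-point subset satisfies this condition.

By a \emph{curve} we mean any map $\gamma$ from a set $I\subset\R$ to $X$; it need not be continuous or injective. Its length $\ell(\gamma)$ is the supremum of $\sum_i d(\gamma(t_i),\gamma(t_{i+1}))$ over finite increasing sequences in $I$, and it is \emph{rectifiable} if $\ell(\gamma)<\infty$. It is \emph{rough $\lambda$-self-contracting} if
\[
d(\gamma(t_2),\gamma(t_3))\le d(\gamma(t_1),\gamma(t_3))+\lambda\, d(\gamma(t_1),\gamma(t_2))\qquad\text{whenever }t_1\le t_2\le t_3 .
\]
It is \emph{rough $\lambda$-self-expanding} if its time reversal has this property, and \emph{rough $\lambda$-self-monotone} in either case.

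\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and $K\ge2$, and let $(X,d)$ be a metric space in which no $K$-point subset satisfies the $\SRA(\alpha)$ condition. Put
\[
\theta:=\frac{\alpha}{3K^2}\qquad\text{and}\qquad\lambda_0:=\theta^2 .
\]
Then every bounded rough $\lambda$-self-monotone curve $\gamma$ in $X$ with $-1\le\lambda\le\lambda_0$ is rectifiable, and
\[
\ell(\gamma)\le\theta^{1-K}\diam(\gamma).
\]
\end{theorem}

For $\alpha>\frac12$ this contains the theorem of Durand-Cartagena and Tyson, including its length bound and the fact that the constants depend only on $\alpha$ and $K$. The range $0<\alpha\le\frac12$ was left open in \cite[Question 5.7]{DT}. The threshold obtained there is exponentially small in a hypergraph Ramsey number, whereas here $\lambda_0=\alpha^2/(9K^4)$.

Section \ref{sec:proof} contains the whole proof and quotes no other result. Section \ref{sec:comments}, which the proof does not use, shows that $\alpha=0$ cannot be allowed and that $\lambda_0$ must depend on $K$.

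\section{Ordered sets and extremal chains}\label{sec:proof}

\subsection{Reduction to finite ordered sets}

Fix $\alpha$, $K$ and $\theta$ as in Theorem \ref{thm:main}, and note that $\theta<\frac1{12}$. Given points $x_1,\dots,x_n$ in a metric space, we abbreviate $d(x_s,x_t)$ to $d(s,t)$.

\begin{theorem}\label{thm:discrete}
Suppose that the points $x_1,\dots,x_n$ satisfy
\begin{equation}\label{eq:expanding}
d(r,s)\le d(r,t)+\theta^2d(s,t)\qquad\text{whenever }r\le s\le t,
\end{equation}
and that no $K$-point subset of $\{x_1,\dots,x_n\}$ satisfies the $\SRA(\alpha)$ condition. Then
\[
\sum_{t=1}^{n-1}d(t,t+1)\le\theta^{1-K}d(1,n).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reversing time if necessary, assume that $\gamma$ is rough $\lambda$-self-expanding. Since $\lambda\le\theta^2$, the points $x_i=\gamma(t_i)$ satisfy \eqref{eq:expanding} for any $t_1<\dots<t_n$ in $I$. Apply Theorem \ref{thm:discrete} and take the supremum.
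\end{proof}

From now on $x_1,\dots,x_n$ are as in Theorem \ref{thm:discrete}. We need the usual bounded turning estimate (compare \cite[Lemma 4.4]{DT}). For $r\le s\le t$, \eqref{eq:expanding} and the triangle inequality give $(1-\theta^2)d(r,s)\le(1+\theta^2)d(r,t)$, so $d(r,s)\le\frac32d(r,t)$. Hence
\begin{equation}\label{eq:turning}
d(s,s')\le3d(r,t)\qquad\text{whenever $s$ and $s'$ lie between $r$ and $t$.}
\end{equation}

\subsection{Extremal chains}

\begin{definition}[Chains]
A \emph{chain} is a tuple $p=(p_1,\dots,p_K)$ of integers with $1\le p_1\le\dots\le p_K\le n$. Repeated entries are allowed. Set
\[
\Phi(p):=\sum_{1\le a<b\le K}\theta^b\,d(p_a,p_b),\qquad F(t):=\max\{\Phi(p):\text{$p$ is a chain with }p_K=t\}.
\]
A chain $p$ is \emph{extremal} if $\Phi(p)=F(p_K)$.
\end{definition}

\begin{proposition}\label{prop:extremal}
If $p$ is an extremal chain and $1\le i<j<k\le K$, then
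\begin{align}
d(p_i,p_k)&\le d(p_i,p_j)+\alpha\, d(p_j,p_k),\label{eq:first}\\
d(p_j,p_k)&\le d(p_i,p_j)+\alpha\, d(p_i,p_k).\label{eq:second}
\end{align}
\end{proposition}

We first deduce Theorem \ref{thm:discrete} from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $1\le t<n$ and let $p$ be an extremal chain with $p_K=t$. For $i<j<k$, the inequalities \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:expanding} bound each side of the triangle $x_{p_i},x_{p_j},x_{p_k}$ by another side plus $\alpha$ times the third. Thus $\{x_{p_1},\dots,x_{p_K}\}$ satisfies the $\SRA(\alpha)$ condition. By hypothesis it has fewer than $K$ elements, so $x_{p_i}=x_{p_j}$ for some $i<j$.

It follows that $d(p_i,t)=0$. This is clear if $j=K$, and otherwise \eqref{eq:second} with $k=K$ reads $d(p_i,t)\le\alpha\, d(p_i,t)$. Since $p_i\le p_{K-1}\le t$, \eqref{eq:turning} now gives $x_{p_{K-1}}=x_t$.

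Replacing the last entry of $p$ by $t+1$, we obtain
\[
F(t+1)-F(t)\ge\theta^K\sum_{a=1}^{K-1}\bigl(d(p_a,t+1)-d(p_a,t)\bigr).
\]
The term with $a=K-1$ equals $d(t,t+1)$, and each other term is at least $-\theta^2d(t,t+1)$ by \eqref{eq:expanding}. As $K\theta^2\le\frac12$, we conclude that
\[
F(t+1)-F(t)\ge\tfrac12\theta^K d(t,t+1).
\]
Sum over $t$. Since $F(1)=0$, and $F(n)\le\binom K2\theta^2\cdot3d(1,n)\le\frac12\theta\, d(1,n)$ by \eqref{eq:turning}, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
Let $m<k$, and let $q$ be any chain such that $q_a\ge p_a$ for $m\le a<k$ and $q_a=p_a$ for all other $a$. The entries which move stay between $p_m$ and $p_k$, so \eqref{eq:turning} gives
\[
d(p_a,q_a)\le\delta:=3d(p_m,p_k)\qquad\text{for all }a.
\]
Since $q_K=p_K$ and $p$ is extremal, the $\binom K2$ numbers
\[
T_{a,b}:=\theta^b\bigl(d(q_a,q_b)-d(p_a,p_b)\bigr),\qquad a<b,
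\]
have sum $\Phi(q)-\Phi(p)\le0$. We bound them from below.
\begin{itemize}
\item If $a<b<m$, then $T_{a,b}=0$.
\item If $a<m\le b$, then $q_a=p_a\le p_b\le q_b$, so $T_{a,b}\ge-\theta^{b+2}\delta$ by \eqref{eq:expanding}.
\item If $m\le a<b$, then $T_{a,b}\ge-2\theta^b\delta$ by the triangle inequality.
\end{itemize}
Thus every term is at least $-2\theta^{m+1}\delta$, and every term other than $T_{m,m+1}$ is at least $-2\theta^{m+2}\delta$. Because the sum is nonpositive,
\begin{equation}\label{eq:comparison}
T_{a,b}\le K(K-1)\theta^{m+1}\delta\quad\text{for all }a<b,\qquad T_{m,m+1}\le K(K-1)\theta^{m+2}\delta .
\end{equation}

To prove \eqref{eq:first}, take $m=j$ and $q_j=\dots=q_{k-1}=p_k$. The first bound in \eqref{eq:comparison}, applied to $T_{i,j}$, gives
\[
d(p_i,p_k)-d(p_i,p_j)\le K^2\theta\delta=\alpha\, d(p_j,p_k).
\]

To prove \eqref{eq:second}, take $m=i$, $q_i=p_j$ and $q_{i+1}=\dots=q_{k-1}=p_k$. The second bound in \eqref{eq:comparison} gives
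\[
d(p_j,p_k)-d(p_i,p_{i+1})\le K(K-1)\theta\delta,
\]
while $d(p_i,p_{i+1})\le d(p_i,p_j)+\theta^2\delta$ by \eqref{eq:expanding} and \eqref{eq:turning}. Adding these,
\[
d(p_j,p_k)-d(p_i,p_j)\le K^2\theta\delta=\alpha\, d(p_i,p_k).\qedhere
\]
\end{proof}

\section{Questions and further comments}\label{sec:comments}

We close by examining the hypotheses of Theorem \ref{thm:main}.

\begin{example}[The range of $\alpha$ is optimal]
Give $[0,1]$ the metric $|s-t|^{1/2}$. Every triangle has a strictly longest side, so no three points satisfy the $\SRA(0)$ condition, as noted in \cite[Section 3.2]{DT}. However, the identity map is a bounded self-contracting curve of infinite length.
\end{example}

\begin{example}[Small $\alpha$ covers more spaces]
On $\N$, let $d(i,j)=4^{-i}-\frac12 4^{-j}$ for $i<j$. If $i<j<k$ and $u=4^{j-k}$, then $d(j,k)<d(i,j)<d(i,k)$ and
\[
\frac{d(i,k)-d(i,j)}{d(j,k)}=\frac{1-u}{2-u}\in\Bigl[\frac37,\frac12\Bigr).
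\]
Hence $(\N,d)$ is a metric space which satisfies the $\SRA(\frac12)$ condition, and so is not $\SRA(\alpha)$ free for any $\alpha\ge\frac12$. Yet Theorem \ref{thm:main} applies to it with $\alpha=\frac13$ and $K=3$.
\end{example}

Finite-dimensional normed spaces are $\SRA(\alpha)$ free for every $0<\alpha<1$ \cite[Theorem 2 and Section 5.3]{LOZ}. The next example, a lacunary series of Takagi type, therefore shows that $\lambda_0$ cannot depend on $\alpha$ alone. It also supplies $\SRA(\alpha)$ free spaces in which rectifiability fails for some $\lambda<1$, a possibility left open in the discussion of \cite[Question 5.1]{DT}.

\begin{example}[The threshold depends on $K$]\label{ex:sawtooth}
Let $n>256$ and $\lambda=8/(\sqrt n-8)<1$. Write $\{u\}$ for the fractional part of $u$, and define a bounded (discontinuous) curve $\gamma:[0,\frac1n]\to(\R^n,\|\cdot\|_\infty)$ by
\[
\gamma_j(t)=-\sum_{k=0}^\infty2^{-k}\Bigl\{4^kt-\frac jn\Bigr\},\qquad j=1,\dots,n.
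\]
Fix $s<t$, and put $h=t-s$ and $v=\gamma(t)-\gamma(s)$. The function $-\{u\}$ has slope $-1$, jumps up by $1$ at each integer, and takes values in $(-1,0]$. Consequently
\[
v_j\ge-\sum_{k=0}^\infty\min\{2^kh,2^{-k}\}\ge-4\sqrt h\qquad\text{for every }j.
\]
Choose $k\ge0$ with $\frac1n\le4^kh<\frac4n$. The interval $(4^ks,4^kt]$ contains a multiple of $\frac1n$, so for some $j$ the $k$th summand of $\gamma_j$ jumps in $(s,t]$. For this $j$,
\[
v_j\ge2^{-k}-4\sqrt h\ge\bigl(\tfrac12\sqrt n-4\bigr)\sqrt h .
\]
Partitioning $[0,\frac1n]$ into many equal parts shows that $\ell(\gamma)=\infty$. The two estimates also show that $\min_jv_j\ge-\lambda\|v\|_\infty$, and hence that $\max_jv_j=\|v\|_\infty$. If $v$ and $w$ are consecutive increments of $\gamma$, then a coordinate in which $w$ is largest gives
\[
\|v+w\|_\infty\ge\|w\|_\infty-\lambda\|v\|_\infty .
\]
Thus $\gamma$ is rough $\lambda$-self-contracting, and $\lambda\to0$ as $n\to\infty$.
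\end{example}

\begin{question}
For fixed $\alpha$, the best threshold in Theorem \ref{thm:main} is at least a constant multiple of $K^{-4}$, and it tends to zero as $K\to\infty$ by Example \ref{ex:sawtooth}. What is its true rate of decay?
\end{question}

\end{document}
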